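# A short proof that hyperbolic t.d.l.c. groups have a discrete space of directions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bywaters proved that the directions of a hyperbolic totally disconnected locally compact (t.d.l.c.) group embed in its Gromov boundary, and that distinct directions are at distance 2. Most of his proof is the construction of an invariant geodesic for a power of a hyperbolic element. We replace that construction by a double count of subgroup indices, valid in every t.d.l.c. group. The remaining geometry consists of two short estimates with Gromov products.

## 1. Introduction

We prove the following theorem. The terms are defined in Section 2.

**Theorem.** *Let a t.d.l.c. group $G$ act with compact open vertex stabilisers on a connected hyperbolic graph $\Gamma$ of bounded degree. Then every $g\in G$ that moves towards infinity is hyperbolic, and:*

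1. *sending $g$ to its attracting point $g^+$ induces an injection from the set of directions of $G$ to $\partial\Gamma$;*
2. *distinct directions are at distance $2$.*

*In particular, the space of directions of $G$ is discrete.*

A locally finite vertex-transitive graph has bounded degree, so this contains the main theorem of Bywaters [By, Theorem 4.1], where local finiteness is a standing assumption. His theorem settled a conjecture of Baumgartner, Möller and Willis [BMW, Conjecture 32].

### Previous work

The hard part is injectivity. If $g^+=h^+$, the forward orbits of $g$ and $h$ stay close as sets. To have the same direction, however, some powers $g^a$ and $h^b$ must also travel at exactly the same speed. Hyperbolicity alone does not give this, as the translations of $\mathbb R$ by $1$ and $\sqrt2$ show.

The only earlier proof I know is the one in [By]. It matches the speeds by an axis theorem: some power of each hyperbolic automorphism translates a bi-infinite geodesic [By, Theorem 3.1]. The proof adapts an argument of Delzant for discrete groups (see [BH, III.Γ.3.17]). It uses a chain of separating balls, an invariant edge colouring, short-lex geodesics and an inverse limit. Related results on axes appear in [Bo] and [Bu, §6]. Bywaters also uses the theorem of [BMW] that hyperbolic t.d.l.c. groups have no parabolic elements.

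More recently, Reid [R] used contraction groups to identify the scale of a hyperbolic element with a value of the modular function of the stabiliser of its attracting point. We use none of these results.

### What is new

The new ingredient is the Lemma in Section 3. It says that, in any t.d.l.c. group, two rays of compact open subgroups that stay close as sets can be synchronised by passing to powers, provided both generating elements move towards infinity. The reason is that scales are integers and there are only finitely many fractions with bounded numerator and denominator. The Lemma replaces all of [By, Section 3].

In addition, a one-line growth estimate replaces the theorem on parabolic elements, and transitivity is not needed.

The other ideas have precedents. Estimating scales by orbit sizes goes back to Möller [M]. A pigeonhole argument for elements of a flat subgroup with a common attracting point occurs in [BMW]. Step 2 below is a shortened form of Bywaters' argument for part 2. The distance estimate in Step 3 is a standard case of the stability of quasi-geodesics, which we prove directly.

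## 2. Definitions and standard facts

Beyond the facts that make directions and the Gromov boundary well defined, we quote only two results, labelled (P) and (H) below.

### Indices

For compact open subgroups $A,B$ of a t.d.l.c. group $G$, put
$$i(A,B)=[A:A\cap B],\qquad D(A,B)=\log\big(i(A,B)\,i(B,A)\big).$$
Thus $i(A,B)$ is the size of the $A$-orbit of the point $B\in G/B$. We have
$$i(A,C)\le [A:A\cap B\cap C]=i(A,B)\,i(A\cap B,C)\le i(A,B)\,i(B,C).\tag{1}$$
So $D$ is a metric, and conjugation preserves it.

### The scale

The *scale* $s(g)$ is the minimum of $i(gUg^{-1},U)$ over all compact open subgroups $U$. The element $g$ *moves towards infinity* if $s(g)>1$. As in [By], we use Willis' power law [W1, W2]:

**(P)** $s(g^n)=s(g)^n$ for all $n\ge0$.

### Directions

The following definitions and facts are from [BW]. Let $g,h$ move towards infinity, and let $U,V$ be compact open subgroups. Write $g\asymp h$ if there are integers $a,b\ge1$ such that
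$$\sup_{k\ge0}D\big(g^{ak}Ug^{-ak},\,h^{bk}Vh^{-bk}\big)<\infty .$$
This is an equivalence relation, independent of $U$ and $V$. Its classes are the *directions* of $G$. Put
$$\theta_+(g,h)=\limsup_{n\to\infty}\ \min\left\{\frac{\log i(g^nUg^{-n},\,h^mVh^{-m})}{n\log s(g)}\ :\ m\ge0,\ s(h^m)\le s(g^n)\right\}.$$
This number is independent of $U$ and $V$ and lies in $[0,1]$. The *distance* $\theta(g,h)=\theta_+(g,h)+\theta_+(h,g)$ vanishes when $g\asymp h$ and defines a pseudometric on the set of directions. The *space of directions* is the completion of the associated metric space.

### Hyperbolic graphs

Let $d$ be the path metric of $\Gamma$. Fix a vertex $v$ and write
$$|x|=d(v,x),\qquad (x\mid y)=\tfrac12\big(|x|+|y|-d(x,y)\big).$$
Hyperbolicity provides a constant $\delta\ge0$ such that
$$(x\mid z)\ge\min\{(x\mid y),(y\mid z)\}-\delta\tag{2}$$
for all vertices $x,y,z$ [BH, III.H.1.20–1.22].

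Points of $\partial\Gamma$ are represented by sequences $(x_n)$ with $(x_n\mid x_m)\to\infty$ as $n,m\to\infty$. Two such sequences $(x_n)$ and $(y_m)$ have the same limit when $(x_n\mid y_m)\to\infty$ [BH, III.H.3.12–3.13]. It follows that
$$\lim x_n\ne\lim y_m\quad\Longrightarrow\quad\sup_{n,m}\,(x_n\mid y_m)<\infty.\tag{3}$$
Indeed, suppose $(x_{n_j}\mid y_{m_j})\to\infty$. Then $n_j,m_j\to\infty$, because $(x\mid y)\le\min\{|x|,|y|\}$. Applying (2) twice along the chain $x_n,x_{n_j},y_{m_j},y_m$ shows that the limits agree.

Finally, we use the textbook description of hyperbolic isometries ([CDP, Chapters 9–10]; see also [CCMT, §3.1]):

**(H)** If an isometry $g$ satisfies $|g^nv|\ge cn$ for some $c>0$ and all $n\ge0$, then $g$ is hyperbolic. In particular, $g^nv$ and $g^{-n}v$ converge to distinct points $g^+,g^-\in\partial\Gamma$.

## 3. Synchronising two rays

**Lemma.** *Let $G$ be any t.d.l.c. group, let $g,h\in G$ move towards infinity, and let $U,V$ be compact open subgroups. Put $U_n=g^nUg^{-n}$ and $V_m=h^mVh^{-m}$. Suppose there are integers $m(n)\ge0$ such that $D(U_n,V_{m(n)})$ is bounded for $n\ge0$. Then $g\asymp h$.*

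*Proof.* By the triangle inequality, the hypothesis does not depend on the choice of $U$ and $V$. Choose them so that $i(U_1,U)=s(g)$ and $i(V_1,V)=s(h)$. By (P) and (1),
$$s(g)^n=s(g^n)\le i(U_n,U)\le\prod_{j=1}^{n}i(U_j,U_{j-1})=s(g)^n .$$
So $i(U_n,U)=s(g)^n$, and likewise $i(V_m,V)=s(h)^m$. Choose $M$ such that $\log M$ bounds $D(U,V)$ and every $D(U_n,V_{m(n)})$.

Fix $n$, write $m=m(n)$, and put $W=U_n\cap V_m\cap U\cap V$. Computing each of $[U_n:W]$ and $[V_m:W]$ in two ways gives
$$
\begin{aligned}
s(g)^n\,[U_n\cap U:W]&=i(U_n,V_m)\,[U_n\cap V_m:W],\\
s(h)^m\,[V_m\cap V:W]&=i(V_m,U_n)\,[U_n\cap V_m:W].
\end{aligned}
$$
The index $[U_n\cap U:W]$ is the size of the orbit of $(V_m,V)\in G/V_m\times G/V$ under $U_n\cap U$. It is therefore at most $i(U_n,V_m)\,i(U,V)\le M^2$. Likewise $[V_m\cap V:W]\le M^2$. Dividing the first equation by the second shows that
$$\frac{s(g)^n}{s(h)^{m(n)}}\in F:=\Big\{\frac pq\ :\ p,q\in\mathbb Z,\ 1\le p,q\le M^3\Big\}\qquad\text{for all }n\ge0.\tag{4}$$

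The set $F$ is finite, so the ratio in (4) takes the same value at two integers $n<n'$. Hence
$$s(g)^a=s(h)^b,\qquad\text{where } a=n'-n\ge1,\quad b=m(n')-m(n).$$
Both scales exceed $1$, so $b\ge1$.

Now (4) with $n=ak$ reads $s(h)^{bk-m(ak)}\in F$. Since $s(h)>1$, the integers $bk-m(ak)$ are bounded. Therefore
$$D(U_{ak},V_{bk})\le D(U_{ak},V_{m(ak)})+|bk-m(ak)|\,D(V,V_1)$$
is bounded in $k$. That is, $g\asymp h$. ∎

## 4. Proof of the Theorem

Choose an integer $N\ge2$ greater than every vertex degree. A ball of radius $r$ about a vertex then contains at most $N^r$ vertices. The orbit $G_xy$ lies in the ball of radius $d(x,y)$ about $x$, so
$$i(G_x,G_y)\le N^{d(x,y)}\qquad\text{for all vertices }x,y.\tag{5}$$
Also $g^nG_vg^{-n}=G_{g^nv}$, so (P) and the definition of the scale give
$$s(g)^n\le i(G_{g^nv},G_v)\qquad\text{for all }g\in G,\ n\ge0.\tag{6}$$
Let $g,h\in G$ move towards infinity.

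**Step 1: $g$ and $h$ are hyperbolic.** By (5) and (6), $|g^nv|\ge n\log s(g)/\log N$, so (H) applies. The same holds for $h$.

**Step 2: if $g^+\ne h^+$, then $\theta(g,h)=2$.** By (3) there is a constant $C$ with $(g^nv\mid h^mv)\le C$ for all $n,m\ge0$. Put $x=g^nv$ and $y=h^mv$, and let $u\in G_x\cap G_y$. Since $d(x,uv)=|x|$ and $d(y,uv)=|y|$, we have
$$(x\mid uv)=(uv\mid y)=\tfrac12|uv| .$$
So (2) gives $|uv|\le 2C+2\delta$. The orbit of $v$ under $G_x\cap G_y$ thus has at most $K=N^{2C+2\delta}$ points. By (6) and (1),
$$s(g)^n\le i(G_x,G_v)\le i(G_x,G_y)\,i(G_x\cap G_y,G_v)\le K\,i(G_{g^nv},G_{h^mv}).$$
Take $U=V=G_v$ in the definition of $\theta_+(g,h)$. Every term in the $n$-th minimum is then at least $1-\log K/(n\log s(g))$. Hence $\theta_+(g,h)=1$, and by symmetry $\theta(g,h)=2$.

**Step 3: if $g^+=h^+$, then $g\asymp h$.** Since $g^-\ne g^+$ and $h^-\ne h^+$, (3) gives a constant $L$ that bounds $(g^{-j}v\mid g^kv)$ and $(h^{-j}v\mid h^kv)$ for all $j,k\ge0$. For $p\ge n\ge0$, expanding the Gromov products gives
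$$(g^nv\mid g^pv)=|g^nv|-(g^{-n}v\mid g^{p-n}v)\ge|g^nv|-L,$$
and similarly for $h$. Apply (2) twice along the chain $g^nv,\ g^pv,\ h^pv,\ h^mv$ and let $p\to\infty$. Since $(g^pv\mid h^pv)\to\infty$, we get
$$(g^nv\mid h^mv)\ge\min\{|g^nv|,|h^mv|\}-L-2\delta ,$$
or equivalently
$$d(g^nv,h^mv)\le\big|\,|g^nv|-|h^mv|\,\big|+2L+4\delta .$$

The sequence $(|h^mv|)_{m\ge0}$ starts at $0$, is unbounded, and changes by at most $|hv|$ at each step. So for each $n$ there is an $m(n)\ge0$ with $\big|\,|g^nv|-|h^{m(n)}v|\,\big|\le|hv|$. Then $d(g^nv,h^{m(n)}v)$ is bounded, and by (5) so is $D(G_{g^nv},G_{h^{m(n)}v})$. The Lemma, with $U=V=G_v$, gives $g\asymp h$.

**Conclusion.** If $g\asymp h$, then $\theta(g,h)=0$, so $g^+=h^+$ by Step 2. Hence $g\mapsto g^+$ is well defined on directions, and it is injective by Step 3. This proves part 1.

Distinct directions therefore have distinct attracting points, so Step 2 proves part 2. A metric space in which all nonzero distances equal $2$ is complete and discrete, which gives the last assertion. ∎
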